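\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\md}{\mathrm{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\fnl}{f_{\rm NL}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{Bispectrum across the VCDM bounce\\ from the exact cubic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the scalar cubic Hamiltonian of VCDM gravity coupled to $k$-essence without expanding in the matter fraction $\alpha=(\rho+p)/H^2$ or in $\alpha\cH^2/k^2$. It has no poles and is regular at a bounce. With it we follow the tree-level bispectrum of the VCDM bouncing model through the epoch $\alpha\cH^2\sim k^2$ and through the bounce, with an error that vanishes as an explicit power of $k$. This epoch, previously neglected, changes the non-Gaussianity at order one. For an equation of state $w$ the final squeezed amplitude is $\fnl=-\frac54(1+w)$, whatever the spectral index and the form of the bounce. For a scale-invariant spectrum we obtain the full shape in closed form. The range $w\ge1$ then implies $\fnl\le-5/2$ on every triangle, in place of the earlier estimate $-5/4\le\fnl\le-5/12$, and current data bound $w$ from above. We also compute the crossover to Maldacena's consistency relation, which is recovered for sufficiently long modes.

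\medskip\noindent\emph{Keywords:} non-Gaussianity; VCDM; minimally modified gravity; bouncing cosmology; consistency relation.
\end{abstract}

\section{Introduction}

Theories of gravity that differ from General Relativity (GR) but propagate only its two tensor modes are a natural setting for non-singular cosmology, because they add no field that could become a ghost. VCDM \cite{DDM} is such a theory. Its potential can be chosen to reproduce a prescribed expansion history, and Ganz, Martens, Mukohyama and Namba used this freedom to build a bounce in which one shift-symmetric scalar generates a nearly scale-invariant spectrum \cite{bounce}.

The bispectrum is the next test, and it is the one that single-field matter bounces typically fail \cite{nogo}. The same authors computed it in Ref.~\cite{GMMN}, at leading order in $\alpha\cH^2/k^2$, and found $-5/4\le\fnl^{\rm loc}\le-5/12$ together with a violation of the consistency relation \cite{Maldacena}. However, $\alpha\cH^2$ grows during the contraction, so every observable mode leaves the domain of that expansion before the bounce. The effect of this stage on the bispectrum was expected to be small in Ref.~\cite{GMMN}, and the interactions outside the expansion were left as an open problem.

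Related calculations do not settle the question. The expansion was introduced for cuscuton inflation in Ref.~\cite{Bartolo}, where its higher orders were noted to diverge at late times. Ref.~\cite{DGQ} derived the cubic action of a cuscuton bounce with a canonical scalar and a spectator field, and found that the bounce generates negligible non-Gaussianity. There the scale-invariant modes are entropic and the matter is not subdominant in the contraction. Recently, Ref.~\cite{Genesis} analyzed the VCDM cubic action of a canonical scalar, in order to count powers in the asymptotic past of a Genesis solution. Its reduction is singular at $k^2=\alpha\cH^2/2$.

In this paper we remove the expansion and compute the bispectrum that is present after the bounce. Our starting point is the observation, due in GR to York and developed by Fischer and Moncrief \cite{York,Roser}, that the reduced Hamiltonian on slices of constant mean curvature is the spatial volume. The relation of the cuscuton and VCDM to such slices is known \cite{CMC}. We carry out the reduction in VCDM, using the matter charge as the canonical coordinate, and obtain three results.

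Firstly, we find the cubic Hamiltonian \eqref{H3} for any $P(X,\chi)$, any $\alpha$ and any momenta. Secondly, we show that the curvature perturbation associated with the charge \cite{LMS} is conserved through second order from horizon exit until after the bounce, with the error bound \eqref{main}. The comoving curvature perturbation is not conserved. This leads to the bispectrum \eqref{shape}, which corrects the prediction of Ref.~\cite{GMMN}. Thirdly, we derive the squeezed limit \eqref{cross} for any tilt. It interpolates between $-\frac54(1+w)$ and Maldacena's value.

Section~\ref{sec:recap} reviews VCDM and reduces it to its physical variables. Section~\ref{sec:cubic} derives the cubic interactions, Section~\ref{sec:bounce} applies them to the bounce, and Section~\ref{sec:disc} discusses the outcome. Two appendices contain the superhorizon estimates and the time integral. We set $M_{\rm Pl}=1$. Dots and primes denote derivatives with respect to cosmic time $t$ and conformal time $\tau$, and $\cH=aH$. Equation numbers of Ref.~\cite{GMMN} refer to its arXiv version.

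\section{Recapitulation of VCDM}
\label{sec:recap}

In ADM variables, VCDM coupled to $k$-essence has the action \cite{DDM}
\begin{equation}
S=\int\md^4x\,N\sqrt\gamma\Big[\tfrac12\big(R+K_{ij}K^{ij}-K^2\big)-V(\varphi)-\frac{\lambda^i}{N}\partial_i\varphi-\tfrac34\lambda_0^2-\lambda_0(K+\varphi)+P(X,\chi)\Big],
\end{equation}
where $X=-\frac12g^{\mu\nu}\partial_\mu\chi\partial_\nu\chi$. The multiplier $\lambda^i$ sets $\varphi=\phi(t)$. The equation for $\lambda_0$ gives $\lambda_0=-\frac23(K+\phi)$, and substituting it removes the square of the trace of $K_{ij}$. Since $N\sqrt\gamma K=\partial_t\sqrt\gamma$ up to a spatial divergence, we are left with
\begin{equation}
S=\int\md^4x\sqrt\gamma\Big\{N\Big[\tfrac12R+\tfrac12\sigma_{ij}\sigma^{ij}+U(\phi)+P\Big]-\tfrac23\dot\phi\Big\},\qquad U=\frac{\phi^2}{3}-V,
\label{S2}
\end{equation}
where $\sigma_{ij}$ is the traceless part of $K_{ij}$.

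\subsection{FLRW background}

Let $\rho$ and $p$ be the background density and pressure, and define
\begin{equation}
h=\rho+p,\qquad \alpha=\frac{h}{H^2},\qquad \epsilon=-\frac{\dot H}{H^2},\qquad k_J^2=\frac32a^2h=\frac32\alpha\cH^2 .
\end{equation}
On a flat background, varying \eqref{S2} with respect to $N$, $a$ and $\phi$ gives $U=\rho$, $\dot\phi=\frac32h$ and $U_\phi=-2H$. We assume $h>0$, so that $\phi$ is monotonic. Time reparametrizations then allow us to keep $\phi(t)$ equal to its background value in the perturbed theory, and its field equation follows from the others. Hence we may put $U=\rho(t)$ and $\frac23\dot\phi=h(t)$ in \eqref{S2}. From here on the potential enters only through the background.

\subsection{Reduced Hamiltonian}

Write the momentum of $\chi$ as $\pi_\chi=\sqrt\gamma\,\nn$, and let $Y=\gamma^{ij}\partial_i\chi\partial_j\chi$. Provided $P_X+2XP_{XX}\neq0$, the Legendre transform of $P$ is
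\begin{equation}
E(\nn,\chi,Y)=\varepsilon(\nn,\chi)+\tfrac12\kappa(\nn,\chi)\,Y+\mathcal O(Y^2),\qquad \kappa=\nn/\varepsilon_\nn .
\end{equation}
On the background, $\varepsilon=\rho$, $\varepsilon_\nn=\dot{\bar\chi}$, $\bar\nn\varepsilon_\nn=h$, $\bar\nn^2\varepsilon_{\nn\nn}=hc_s^2$ and $\partial_t(a^3\bar\nn)=-a^3\varepsilon_\chi$. The gravitational momentum $\pi^{ij}=\frac12\sqrt\gamma\sigma^{ij}$ is traceless, and
\begin{align}
S&=\int\md^4x\big[\pi^{ij}\dot\gamma_{ij}+\pi_\chi\dot\chi-N\mathcal C-N^i\mathcal C_i-h\sqrt\gamma\big],\\
\mathcal C&=\sqrt\gamma\big[\tfrac12\sigma_{ij}\sigma^{ij}-\tfrac12R+E-\rho\big],\qquad
\mathcal C_i=-2D_j\pi^j{}_i+\pi_\chi\partial_i\chi .
\end{align}

Tensor modes do not mix with scalars at quadratic order, so they do not affect the tree-level scalar bispectrum. We drop them and fix the spatial gauge by writing
\begin{equation}
\gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\qquad \chi=\bar\chi+\theta,\qquad \pi_\chi=a^3\bar\nn\,(1+\Delta),\qquad 1+u\equiv\frac{\nn}{\bar\nn}=(1+\Delta)e^{-3\zeta}.
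\end{equation}
The term $\pi^{ij}\dot\gamma_{ij}$ then vanishes. In terms of $A_{ij}=a^{-3}\sqrt\gamma\,\sigma^i{}_j$, which is symmetric and traceless and has no transverse-traceless part, the constraints are
\begin{align}
\partial_jA_{ij}&=\bar\nn\,(1+\Delta)\,\partial_i\theta,\label{mom}\\
\frac{\mathcal C}{a^3}&=\frac{e^{\zeta}}{a^2}\big[2\partial^2\zeta+(\partial\zeta)^2\big]+\tfrac12e^{-3\zeta}A_{ij}A_{ij}+e^{3\zeta}(E-\rho)=0 .\label{ham}
\end{align}
The first determines $A_{ij}$ without reference to $\zeta$. The second then determines $\zeta$ as a functional of $\Delta$ and $\theta$. Using the background equation for $a^3\bar\nn$, we arrive at
\begin{equation}
S=\int\md t\Big[\int\md^3x\,a^3\bar\nn\,\Delta\dot\theta-\Ham\Big],\qquad
\Ham=a^3\!\int\md^3x\,\big[h\,(e^{3\zeta}-1-\Delta)-\varepsilon_\chi\theta\big].
\label{Hred}
\end{equation}

Equivalently, $\Ham$ is the stationary value of $\mathsf G=\Ham+\int\md^3x\,(1+\delta N)\,\mathcal C$ with respect to $\zeta$ and $\delta N$, regarded as independent fields. The identity $e^{3\zeta}u=1+\Delta-e^{3\zeta}$ and one integration by parts give
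\begin{equation}
\mathsf G=a^3\!\int\md^3x\Big\{e^{3\zeta}\big[E-\rho-hu-\varepsilon_\chi\theta\big]+(e^{3\zeta}-1)\varepsilon_\chi\theta-\frac{e^\zeta(\partial\zeta)^2}{a^2}+\frac{e^{-3\zeta}}{2}A_{ij}A_{ij}+\delta N\frac{\mathcal C}{a^3}\Big\},
\label{G}
\end{equation}
which starts at second order in the perturbations.

\subsection{Linear perturbations}

At first order $u=\Delta-3\zeta$, $\delta\rho=hu+\varepsilon_\chi\theta$ and $\delta p=hc_s^2u+(\bar\nn\varepsilon_{\nn\chi}-\varepsilon_\chi)\theta$. Varying \eqref{G} with respect to $\delta N$ and $\zeta$, and solving \eqref{mom}, we find
\begin{equation}
\zeta=\frac{a^2(h\Delta+\varepsilon_\chi\theta)}{2(k^2+k_J^2)},\qquad
\delta N=-\frac{a^2(\delta\rho+3\delta p)}{2(k^2+k_J^2)},\qquad
A_{ij}=\frac32\bar\nn\Big(\frac{\partial_i\partial_j}{\partial^2}-\frac{\delta_{ij}}{3}\Big)\theta .
\label{lin}
\end{equation}
Let $\varepsilon_l$ and $\kappa_l$ be the terms of degree $l$ in $(u,\theta)$ in the Taylor series of $\varepsilon$ and $\kappa$. The quadratic Hamiltonian is
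\begin{equation}
\Ham_2=a^3\!\int\md^3x\Big[\varepsilon_2+3\varepsilon_\chi\zeta\theta+\frac{\kappa(\partial\theta)^2}{2a^2}-\frac{(\partial\zeta)^2}{a^2}+\frac34\bar\nn^2\theta^2\Big].
\label{H2}
\end{equation}

\section{Cubic interactions}
\label{sec:cubic}

\subsection{Cubic Hamiltonian for arbitrary $\alpha$}

Because $\mathsf G$ is stationary, second-order corrections to $\zeta$ and $\delta N$ affect it only at fourth order. Two second-order quantities remain. The first is the explicit quadratic term in $u$, namely $-3\zeta u-\frac92\zeta^2$. The second is $A^{(2)}_{ij}$, which appears only contracted with the first-order solution. By \eqref{mom} and \eqref{lin},
\begin{equation}
\int\md^3x\,A^{(1)}_{ij}A^{(2)}_{ij}=-\frac32\bar\nn^2\!\int\md^3x\,\Delta\,\partial_i\theta\,\partial_i\partial^{-2}\theta .
\end{equation}
Collecting the cubic terms of \eqref{G} therefore gives
\begin{align}
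\Ham_3=a^3\!\int\md^3x\Big\{&\varepsilon_3+3\zeta\varepsilon_2-\Big(3\zeta u+\frac92\zeta^2\Big)\partial_u\varepsilon_2+\frac92\varepsilon_\chi\theta\zeta^2+(\kappa_1+\kappa\zeta)\frac{(\partial\theta)^2}{2a^2}\nonumber\\
&-\zeta\frac{(\partial\zeta)^2}{a^2}-\frac32\zeta A_{ij}A_{ij}-\frac32\bar\nn^2\Delta\,\partial_i\theta\,\partial_i\partial^{-2}\theta+\delta N\,\mathcal C_2\Big\},\label{H3}\\
\mathcal C_2={}&\frac{2\zeta\partial^2\zeta+(\partial\zeta)^2}{a^2}+\frac12A_{ij}A_{ij}-\frac92h\zeta^2+3\varepsilon_\chi\zeta\theta+\varepsilon_2+\frac{\kappa(\partial\theta)^2}{2a^2}.\nonumber
\end{align}
Here $u$, $\zeta$, $\delta N$ and $A_{ij}$ take their first-order values.

No expansion in $\alpha$ or in gradients has been made. The only momentum-dependent denominators are $k^2$ and $k^2+k_J^2$, both positive, and neither $H$ nor $\epsilon$ appears. The Hamiltonian is thus regular at a bounce, and the condition $6c_s^2+\alpha-2\epsilon>0$ of Ref.~\cite{GMMN} is not needed.

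\subsection{Constant equation of state}

For $P\propto X^{(1+w)/2w}$ we have $\varepsilon\propto\nn^{1+w}$, $\kappa\propto\nn^{1-w}$ and $c_s^2=w$, and $a^3\bar\nn$ is constant. Define
\begin{equation}
g=a^4h,\qquad v=\frac{\theta}{\bar\chi'},\qquad \Pi=-gv,\qquad W=\frac{k^2}{k^2+k_J^2}.
\end{equation}
By \eqref{Hred}, $\Pi$ is the momentum conjugate to $\Delta$, and the Hamiltonian in conformal time is $a\Ham$. The solution \eqref{lin} becomes
\begin{equation}
u=W\Delta,\qquad \zeta=\tfrac13(1-W)\Delta,\qquad \delta N=-\tfrac13(1+3w)W(1-W)\Delta ,
\label{linw}
\end{equation}
and \eqref{H2} becomes
\begin{equation}
a\Ham_2=\frac12\int\frac{\md^3k}{(2\pi)^3}\big[M|\Pi|^2+gF|\Delta|^2\big],\qquad M=\frac{k^2+k_J^2}{g},\qquad F=W\Big[wW-\frac{1-W}{3}\Big].
\label{H2w}
\end{equation}
With $s_{ij}=(\partial_i\partial_j\partial^{-2}-\frac13\delta_{ij})v$, the cubic Hamiltonian is
\begin{align}
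a\Ham_3=g\!\int\md^3x\Big\{&\frac{w(w-1)}{6}u^3+\frac w2(\delta N-3\zeta)u^2-\frac92(wu+\delta N)\zeta^2\nonumber\\
&+\frac{3}{2k_J^2}\big[(\delta N-\zeta)(\partial\zeta)^2+2\,\delta N\,\zeta\,\partial^2\zeta\big]+\frac12\big[(1-w)u+\zeta+\delta N\big](\partial v)^2\nonumber\\
&+k_J^2\Big[\frac34(\delta N-3\zeta)s_{ij}s_{ij}-\Delta\,\partial_iv\,\partial_i\partial^{-2}v\Big]\Big\}.
\label{H3w}
\end{align}

These expressions pass several checks. For the linear comoving curvature perturbation $\R=\zeta-\cH v$, Hamilton's equations give $\R'=-w\cH W\Delta-(3w+\frac\alpha2-\epsilon)\cH^2v$. Eliminating $\Delta$ reproduces Eq.~(19) of Ref.~\cite{GMMN}. Passing to a Lagrangian for $\theta$ requires dividing by $F$, which vanishes at $k^2=\alpha\cH^2/2w$. For $w=1$ this is the singular point met in Ref.~\cite{Genesis}. Finally, insert in $\Ham_3$ one leg with $W=0$, $\theta=0$ and constant $\Delta=3\zeta_L$. For every $k/k_J$, the result is the variation of $\Ham_2$ under $a\to a(1+\zeta_L)$, $\Delta\to\Delta(1-3\zeta_L)$ at fixed $\theta$ and $\bar\nn$, as dilatation invariance requires.

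For $k\gg k_J$ we have $W\to1$ and the metric decouples. We call this the test-field limit. In it,
\begin{equation}
a(\Ham_2+\Ham_3)=g\!\int\md^3x\Big\{\frac w2\Delta^2+\frac12(\partial v)^2+(w-1)\Big[\frac w6\Delta^3-\frac12\Delta(\partial v)^2\Big]\Big\}.
\label{test}
\end{equation}

\subsection{Higher-order curvature perturbations}

The curvature perturbation associated with the conserved charge \cite{LMS} is
\begin{equation}
\zeta_Q=\zeta+\frac13\ln\frac{\nn}{\bar\nn}=\frac13\ln(1+\Delta).
\label{zetaQ}
\end{equation}
It is a local function of our canonical coordinate.

In the test-field limit $\zeta_Q$ differs from $\R$ even outside the horizon. Once $\zeta_Q$ has frozen, $\dot\chi=\varepsilon_\nn=\dot{\bar\chi}\,e^{3w\zeta_Q}$. For constant $\epsilon$ we have $\bar\chi\propto a^{\epsilon-3w}$ up to an additive constant. If this power grows with time, the integration constant becomes negligible and $\chi=\bar\chi\,e^{3w\zeta_Q}$. Now $\R$ is the number of $e$-folds from a flat slice to a slice of uniform $\chi$. Therefore, to all orders in the perturbation,
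\begin{equation}
\R=\frac{3w}{3w-\epsilon}\,\zeta_Q\qquad(k_J\ll k\ll|\cH|).
\label{plateau}
\end{equation}

\section{Bouncing model}
\label{sec:bounce}

\subsection{Recapitulation of the bouncing model}

The model of Ref.~\cite{bounce} has constant $w$ and begins with the contraction
\begin{equation}
a\propto(-\tau)^n,\qquad n=\frac{5-n_s}{3w-1},\qquad \epsilon=1+\frac1n\qquad(\tau\le\tau_e<0).
\end{equation}
It then bounces and approaches GR. We allow any smooth positive $a(\tau)$ between $\tau_e$ and a fixed time $\tau_f$ after the bounce. The calculation needs only $w>1/3$ and $n_s<3$. The viable range, set by the anisotropies and the tensor modes, lies within $w\ge1$ \cite{bounce,GMMN}.

During the contraction,
\begin{equation}
g=g_0(-\tau)^{-m},\qquad k_J^2\propto(-\tau)^{-j},\qquad m=5-n_s>2,\qquad j=m+2n .
\end{equation}
A mode with $k|\tau_e|\ll1$ therefore leaves the horizon as a test field. Later it crosses $k=k_J$, and it reaches the bounce with $k\ll k_J$. We take the adiabatic vacuum at $\tau\to-\infty$. In the test-field limit the mode functions are
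\begin{equation}
\Delta_k=D_kf(x),\qquad v_k=\frac{\sqrt w}{k}D_kf_x(x),\qquad x=-\sqrt w\,k\tau,\qquad f\propto x^\nu H^{(1)}_\nu(x),\qquad \nu=3-\frac{n_s}{2},
\end{equation}
where $f_x=\md f/\md x$, $f(0)=1$ and $D_k$ is real. The commutation relations require
\begin{equation}
2\sqrt w\,g\,D_k^2\,{\rm Im}(f^*f_x)=k ,
\label{wronsk}
\end{equation}
so that $D_k^2\propto g_0^{-1}w^{-\nu}k^{n_s-4}$.

\subsection{Evolution through the bounce}

We define $\fnl(k_1,k_2,k_3)$ by writing the bispectrum as $\frac65\fnl\,[P_\zeta(k_1)P_\zeta(k_2)+2\text{ perms}]$, which agrees with the convention of Ref.~\cite{GMMN}. Let the label ``test'' refer to the correlators of $\zeta_Q$ computed from \eqref{test} on the pure power-law background at $\tau\to0^-$.

Fix the background and the shape of a non-degenerate triangle, and let its overall size $k$ go to zero. We prove in Appendix~\ref{app:A} that the tree-level correlators of $\R$ at $\tau_f$, in the full theory \eqref{H2w} and \eqref{H3w}, satisfy
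\begin{equation}
\begin{gathered}
P_\R=P_\zeta^{\rm test}\big[1+\mathcal O(\cE)\big],\qquad \fnl=\fnl^{\rm test}+\mathcal O(\cE),\\
\cE=(k|\tau_e|)^\gamma,\qquad \gamma=\frac2j\min(m-1,\,j-2)>0 .
\end{gathered}
\label{main}
\end{equation}
For $n=1/2$, $\cE$ carries an extra logarithm. For $n_s=1$ and $w\ge1$ one has $\gamma\ge3/4$.

The mechanism can be seen in \eqref{linw}. As $W$ falls from $1$ to $0$, the perturbation moves from the proper density $u$ to the metric $\zeta$, while the charge per comoving volume stays fixed. Thus $\zeta_Q$ is conserved, and $\R$ relaxes to it from the value \eqref{plateau}. The drop of the power spectrum observed numerically in Ref.~\cite{bounce} is consequently
\begin{equation}
\frac{P_\R(\tau_f)}{P_\R(k_J\ll k\ll|\cH|)}=\Big(1-\frac{\epsilon}{3w}\Big)^2,
\label{drop}
\end{equation}
which equals $1/4$ for $w=n_s=1$. The same stage multiplies $\fnl$ by $3w/(3w-\epsilon)$, so it cannot be neglected.

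\subsection{Scalar bispectrum}

For $n_s=1$ the mode function is elementary:
\begin{equation}
f=\Big(1-ix-\frac{x^2}{3}\Big)e^{ix},\qquad f_x=\frac x3(1-ix)e^{ix},\qquad P_\zeta=\frac{D_k^2}{9}=\frac{1}{2g_0w^{5/2}k^3}.
\end{equation}
The in-in formula $\langle\Delta^3\rangle=2\,{\rm Im}\int\md\tau\,\langle\Delta^3(0)\,a\Ham_3(\tau)\rangle$, with the vertex \eqref{test}, gives the bispectrum of $\Delta/3$ as
\begin{align}
B_{\Delta/3}&=-27(w-1)\,\frac{(k^3P_\zeta)^2}{(k_1k_2k_3)^3}\,I,\\
I&={\rm Im}\int_0^\infty\frac{\md y}{y^4}\Big[f_1f_2f_3+\sum_{\rm cyc}(\hat{\mathbf k}_1\!\cdot\hat{\mathbf k}_2)\,f_{x,1}f_{x,2}f_3\Big].\label{I}
\end{align}
Here $f_i=f(k_iy)$, and the contour is tilted upwards at large $y$. The quadratic term in $\zeta_Q=\frac\Delta3-\frac32(\frac\Delta3)^2+\dots$ adds a local contribution $\fnl=-5/2$.

The integral is evaluated in Appendix~\ref{app:B}. Let $e_1=k_1+k_2+k_3$, $e_2=k_1k_2+k_2k_3+k_3k_1$ and $e_3=k_1k_2k_3$. Up to the error in \eqref{main}, the bispectrum after the bounce is
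\begin{equation}
\boxed{\;\fnl=-\frac52-\frac56(w-1)\frac{\mathcal S}{\sum_ik_i^3},\qquad
\mathcal S=\sum_ik_i^3-4e_3+\frac{2e_2^2}{e_1}+\frac{2e_2e_3}{e_1^2}-\frac{4e_3^2}{e_1^3}.\;}
\label{shape}
\end{equation}
The same appendix shows that $\mathcal S/\sum_ik_i^3$ ranges from $3/2$ in the squeezed limit to $149/81$ on the equilateral triangle. For $w\ge1$ and every triangle it follows that
\begin{equation}
-\frac52-\frac{745}{486}(w-1)\;\le\;\fnl\;\le\;-\frac54(1+w)\;\le\;-\frac52 .
\label{bounds}
\end{equation}
The shape is exactly local for $w=1$. For $w>1$, $\fnl$ differs from its squeezed value by less than $23\%$.

\subsection{Squeezed limit and the consistency relation}

We now allow any tilt and consider a long mode $q\ll k$. We use the background-wave method \cite{Maldacena}, at leading order in $q/k$ and $\cE$. No assumption is made on $q/k_J$.

When the short modes leave the horizon they are test fields, and the long mode has a constant $\Delta=3\zeta_L$. Its other components follow from \eqref{linw}, with the time-dependent weight $W=q^2/(q^2+k_J^2)$. The terms of \eqref{H3w} that contain the long-mode $v$ can be dropped. Those without a factor $k_J^2$ involve its gradient and are suppressed by $q/k$. The others describe the long-mode shift vector. Its uniform part is a translation, which leaves equal-time correlators unchanged. Its gradient is of order $k_J^2v$, whose time integral obeys the same bound as the change of the frozen $\Delta$.

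The short modes therefore evolve with
\begin{align}
a\Ham&=\frac g2\int\md^3x\big[w(1+\lambda_1\zeta_L)\Delta^2+(1+\lambda_2\zeta_L)(\partial v)^2\big],\\
\lambda_1&=3(w-1)W-3(1-W)-(1+3w)W(1-W),\\
\lambda_2&=3(1-w)W+(1-W)-(1+3w)W(1-W).
\end{align}
In the squeezed limit, $\frac{12}5\fnl=\partial\ln P_\zeta(k)/\partial\zeta_L$. The logarithm in \eqref{zetaQ} divides the short mode by $1+3\zeta_L$ and so contributes $-6$. The rest follows from the in-in formula at first order in $\zeta_L$, together with \eqref{wronsk}:
\begin{equation}
\frac{12}{5}\fnl=-6-\int_0^\infty\md x\,\frac{{\rm Im}\big(\lambda_1f^2+\lambda_2f_x^2\big)}{{\rm Im}(f^*f_x)},\qquad
W=\Big[1+\frac{k_{J*}^2}{q^2x^{j}}\Big]^{-1}.
\label{cross}
\end{equation}
Here $k_{J*}$ is the value of $k_J$ when the short mode has $x=1$. The denominator is proportional to $x^{m}$, and the contour is tilted as in \eqref{I}.

The two ends of this crossover need no integration. Constant $\lambda_i$ amount to $g_0\to g_0(1-\lambda_2\zeta_L)$ and $w\to w[1+(\lambda_1+\lambda_2)\zeta_L]$ in the quadratic action. Since $D_k^2\propto g_0^{-1}w^{-\nu}$, Eq.~\eqref{cross} then equals $-6+\lambda_2-\nu(\lambda_1+\lambda_2)$. Setting $W=1$ or $W=0$, we obtain
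\begin{equation}
\fnl=\begin{cases}-\dfrac54(1+w), & k_{J*}\ll q\ll k,\\[8pt] \dfrac5{12}(1-n_s), & q\ll k_{J*}.\end{cases}
\label{limits}
\end{equation}

The first line holds for any tilt, and agrees with the independent calculation \eqref{shape} at $n_s=1$. It has a simple origin. The long mode multiplies the local value of $h$ by $e^{3(1+w)\zeta_L}$, and $P_\zeta\propto1/h$. Departures from the consistency relation caused by a charge perturbation are familiar from shift-symmetric cosmologies \cite{Finelli}.

The second line is Maldacena's relation, which therefore holds in this model as $q\to0$ at fixed $k$. The crossover lies at $q/k\sim(k|\tau_e|)^{j/2-1}$. Scales with $q/k\gg k|\tau_e|$ are on the first line whenever $n_s\le1$.

\subsection{Comparison with earlier work and with observations}

Before $k_J$ reaches $k$, Eqs.~\eqref{plateau} and \eqref{limits} give for $\R$ the squeezed amplitude
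\begin{equation}
\fnl^{\rm early}=\frac{5(1+w)}{12w}(\epsilon-3w)=-\frac{5(w-1)}{12w}(\epsilon-3w)+\frac56(\epsilon-3w).
\label{early}
\end{equation}
This is the quantity computed in Eq.~(65) of Ref.~\cite{GMMN}. The first term on the right agrees with that equation, but the second is twice as large.

The case $w=1$ decides between the two, because $\theta$ is then a free field. With $\R_1=-H\theta/\dot{\bar\chi}$, Eq.~(26) of Ref.~\cite{GMMN} gives $\R=\R_1+\frac12(\epsilon-3w)\R_1^2$ outside the horizon. Hence $\fnl=\frac56(\epsilon-3w)$, as in \eqref{early}. The last line of that Eq.~(65) also uses $n$ in place of $\epsilon=1+1/n$. For $w=n_s=1$, these two corrections change the quoted $-5/12$ to $-5/4$, and the later evolution takes it to $-5/2$.

Equation~\eqref{early} also applies, at leading order in $\alpha$, to the inflationary toy model of Ref.~\cite{GMMN}, which has $g\propto\tau^{-4}$ and $\epsilon=\frac34(1+w)>3w$. During inflation it gives $5(1+w)(1-3w)/16w$.

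Unlike the earlier estimate, our result grows without bound with $w$. Comparing \eqref{limits} with the Planck value $\fnl^{\rm loc}=-0.9\pm5.1$ \cite{Planck} gives $w\lesssim8$ at two standard deviations. This figure treats the shape as local and is not the outcome of a likelihood analysis. At the other end, $|\fnl|\ge5/2$ is more than three times the uncertainty $\sigma(\fnl)=0.78$ forecast for SPHEREx \cite{Wen}.

\section{Discussion}
\label{sec:disc}

We have reduced VCDM with $k$-essence to one canonical pair and obtained its scalar cubic Hamiltonian for arbitrary matter density and momenta. The elliptic constraints enter only through the positive operators $k^2$ and $k^2+k_J^2$. The result can therefore be used unchanged for inflation, bounces and Genesis, whenever $\rho+p>0$.

For the bouncing model, this allowed us to follow the bispectrum through the stage where the earlier expansion fails. The final answer does not depend on how the bounce takes place. Its squeezed limit depends on $w$ alone, and measuring it would determine the equation of state of the contracting phase. A measurement that excludes $\fnl\le-5/2$ would exclude the whole range $w\ge1$.

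Our results are at tree level, and they assume the adiabatic vacuum and a constant $w$ until $\tau_f$. The closed form \eqref{shape} requires $n_s=1$, while \eqref{main} and \eqref{limits} do not. The error bound \eqref{main} is proved at fixed triangle shape, and the crossover \eqref{cross} is a leading-order result in the soft expansion. Extending the calculation to the trispectrum would require restoring the tensor modes in \eqref{Hred}.

\appendix

\section{Superhorizon estimates}
\label{app:A}

Here we prove \eqref{main}. Expand the Heisenberg operators as $\Delta=\Delta^{(1)}+\Delta^{(2)}+\dots$, and likewise for $\Pi$. The coefficients of one or two creation or annihilation operators in this expansion obey the classical equations at first and second order. The tree-level spectra are products of these coefficients, so it suffices to estimate them. The symbol $\lesssim$ hides constants that depend on the background and on the triangle shape, but not on $k$ or on time.

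\paragraph{Coefficients.}
We measure lengths in units of $1/k$, put $y=-k\tau$, and rescale the action so that $g=y^{-m}$ during the contraction. This rescaling does not affect $\fnl$. Then
\begin{equation}
r\equiv\frac{k_J^2}{k^2}=\Big(\frac{y_J}{y}\Big)^j,\qquad M=y^m(1+r),\qquad y_J\propto y_e^{1-2/j},\qquad y_e=k|\tau_e| ,
\end{equation}
and $y_e\ll y_J\ll1$. The interval from $\tau_e$ to $\tau_f$ has length $\mathcal O(y_e)$, and on it $g$ and $M$ stay within fixed multiples of their values at $\tau_e$. The three legs have comparable values of $W$, of $1-W$ and of $M$.

Use $gW=1/M$ and $(1-W)/k_J^2=W$ in \eqref{H2w}, \eqref{linw} and \eqref{H3w}. This shows that
\begin{equation}
\Pi^2\ \text{and}\ \Delta\Pi^2\ \text{have coefficients}\ \mathcal O(M),\qquad
\Delta^2\ \text{and}\ \Delta^3\ \text{have coefficients}\ \mathcal O(1/M),
\label{coef}
\end{equation}
and that there are no other terms. For $r\le1$, the coefficients differ from their test-field values by at most $\mathcal O(r)$ times these bounds.

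For times after $y=1$, define the non-decreasing function $L=1+\int_{y=1}^{\tau}\md\tau'/M$. Direct integration gives $L\lesssim\max(y,y_J)^{1-m}$. Hence $ML\lesssim y$ for $y_J\le y\le1$, while
\begin{equation}
\int_{y=y_J}^{\tau_f}\md\tau\,ML\;\lesssim\;y_J^{1-m+j}\Big[\int_{y_e}^{y_J}\frac{\md y}{y^{2n}}+y_e^{1-2n}\Big]\;\lesssim\;y_J^2\max\Big[1,\Big(\frac{y_J}{y_e}\Big)^{2n-1}\Big]\;\lesssim\;\cE ,
\label{late}
\end{equation}
with a logarithm if $n=1/2$. In particular $\int ML=\mathcal O(1)$ over the whole evolution after $y=1$, and $y_J^2\lesssim\cE$.

\paragraph{A comparison inequality.}
Suppose that after $y=1$ two functions satisfy
\begin{equation}
|z_1'|\lesssim M\big(|z_2|+Lb\big),\qquad |z_2'|\lesssim\frac{|z_1|}{M}+\Big(\frac1M+ML^2\Big)b ,
\label{hyp}
\end{equation}
where $b\ge0$ is non-decreasing. Let $z_0=|z_1|+|z_2|$ at $y=1$, and let $Z$ be the running maximum of $|z_1|$. Integrating the second inequality, with $\int ML^2\le L\int ML$, bounds $z_2$. Inserting that bound in the first inequality and applying Gr\"onwall's lemma bounds $Z$. The result is
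\begin{equation}
|z_2|\lesssim L\,(z_0+Z+b),\qquad |z_1'|\lesssim ML\,(z_0+Z+b),\qquad Z\lesssim z_0+\int\md\tau\,ML\,b .
\label{gron}
\end{equation}

\paragraph{Before horizon exit.}
For $y\ge1$ the relative correction $r=y_J^jy^{-j}$ is integrable. The Volterra equation for the positive-frequency solution therefore converges, and the mode functions differ from the test-field ones by a relative amount $\mathcal O(y_J^j)$. This remains true in a narrow sector around the real axis, where the coefficients are analytic and the Volterra integrals can be taken parallel to that axis.

The second-order solutions are integrals of functions that grow at most as a power and oscillate with frequencies $\sqrt w(\pm k_1\pm k_2\pm k_3)$. None of these vanishes for a non-degenerate triangle, so the integrals converge exponentially on the tilted contour. At $y=1$, all first- and second-order coefficients are thus $\mathcal O(1)$ and within $\mathcal O(y_J^j)$ of their test-field values.

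\paragraph{After horizon exit.}
By \eqref{coef}, the first-order solution obeys \eqref{hyp} with $(z_1,z_2)=(\Delta^{(1)},\Pi^{(1)})$ and $b=0$. So $|\Delta^{(1)}|\lesssim1$ and $|\Pi^{(1)}|\lesssim L$. The second-order sources are then $\mathcal O(ML)$ in the equation for $\Delta'$ and $\mathcal O(1/M+ML^2)$ in the equation for $\Pi'$, which is \eqref{hyp} with $b=1$. At both orders we conclude that
\begin{equation}
|\Delta|\lesssim1,\qquad |\Pi|\lesssim L,\qquad |\Delta'|\lesssim ML .
\end{equation}
By \eqref{late}, $\Delta$ changes by $\mathcal O(\cE)$ between $y_J$ and $\tau_f$. The same argument with $M=y^m$ shows that the test-field $\Delta$ changes by $\mathcal O(y_J^2)$ between $y_J$ and $y=0$.

It remains to compare the two solutions on $y_J\le y\le1$. Their first-order difference obeys \eqref{hyp} with $b=r$ and $z_0\lesssim y_J^j$. Since $j>2$,
\begin{equation}
\int\md\tau\,ML\,r\lesssim\int_{y_J}^1\md y\,y\,(y_J/y)^j\lesssim y_J^2 .
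\end{equation}
By \eqref{gron}, the differences in $\Delta^{(1)}$ and $\Pi^{(1)}$ are $\mathcal O(y_J^2)$ and $\mathcal O(L(r+y_J^2))$. The second-order difference then obeys \eqref{hyp} with $b=r+y_J^2$, so the difference in $\Delta^{(2)}$ is also $\mathcal O(y_J^2)$. Altogether, $\Delta(\tau_f)$ equals its asymptotic test-field value up to $\mathcal O(\cE)$ at both orders, and so does $\zeta_Q$.

\paragraph{Identification with $\R$.}
At $\tau_f$ we have $k^2/k_J^2\lesssim y_e^2\lesssim\cE$. At both orders we also have
\begin{equation}
|\cH v|+k_J|v|\lesssim y_e^{m-1}L\lesssim(y_e/y_J)^{m-1}\lesssim\cE .
\end{equation}
Dividing the constraint \eqref{ham} by $h$ gives $u=\mathcal O(k^2/k_J^2)+\mathcal O(k_J^2v^2)$, so $\zeta=\zeta_Q+\mathcal O(\cE)$. Every term in the second-order transformation from $\zeta$ to $\R$ \cite{GMMN,Genesis} contains a factor $v$ with no time derivative, which makes it $\mathcal O(\cE)$; the remaining factors are bounded by the equations of motion. Thus $\R=\zeta_Q+\mathcal O(\cE)$ through second order, and \eqref{main} follows.

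\section{The time integral and the shape function}
\label{app:B}

On the imaginary axis $y=is$, the bracket in \eqref{I} equals $e^{-e_1s}\sum_{l=0}^6c_ls^l$, where
\begin{equation}
\sum_lc_ls^l=\prod_i\Big(1+k_is+\frac{k_i^2s^2}{3}\Big)-\frac{s^2}{9}\sum_{\rm cyc}(\mathbf k_1\!\cdot\mathbf k_2)(1+k_1s)(1+k_2s)\Big(1+k_3s+\frac{k_3^2s^2}{3}\Big).
\end{equation}
Using $2\,\mathbf k_1\!\cdot\mathbf k_2=k_3^2-k_1^2-k_2^2$, we find $c_0=1$, $c_1=e_1$ and
\begin{equation}
\begin{gathered}
54c_2=21e_1^2+12e_2,\qquad 54c_3=3e_1^3+12e_1e_2,\qquad 54c_4=-e_1^4+7e_1^2e_2-2e_1e_3,\\
54c_5=-e_1^3e_2+4e_1e_2^2+2e_1^2e_3-4e_2e_3,\qquad 54c_6=-e_1^3e_3+4e_1e_2e_3-4e_3^2 .
\end{gathered}
\end{equation}
The imaginary part of the integrand of \eqref{I} is $\mathcal O(y)$ at the origin. We may therefore insert a factor $y^\eta$, rotate the contour for $\eta>3$, and continue the result to $\eta=0$:
\begin{equation}
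I=\lim_{\eta\to0}\,\cos\frac{\pi\eta}{2}\sum_lc_l\,\Gamma(l-3+\eta)\,e_1^{3-l-\eta}.
\end{equation}
The poles cancel because $c_3-e_1c_2+\frac12e_1^2c_1-\frac16e_1^3c_0=0$. The finite part is
\begin{equation}
I=-e_1c_2+\frac34e_1^2c_1-\frac{11}{36}e_1^3c_0+\frac{c_4}{e_1}+\frac{c_5}{e_1^2}+\frac{2c_6}{e_1^3}=\frac{\mathcal S}{27},
\end{equation}
where we used $\sum_ik_i^3=e_1^3-3e_1e_2+3e_3$. This gives \eqref{shape}.

To bound the shape, rescale the triangle to $e_1=2$ and write $k_i=1-t_i$, with $t_i\ge0$ and $\sum_it_i=1$. Let $b_2=\sum_{i<l}t_it_l\le\frac13$ and $b_3=t_1t_2t_3\le\frac1{27}$. Then $e_2=1+b_2$ and $e_3=b_2-b_3$, so
\begin{equation}
\frac{\mathcal S}{\sum_ik_i^3}=\frac32+\frac{b_2^2+5b_3+\frac12b_3(b_2-b_3)}{2-3b_2-3b_3}.
\end{equation}
In this range the numerator increases with $b_2$ and with $b_3$, while the denominator is positive and decreases with both. The minimum $3/2$ is thus reached in the squeezed limit $b_2=b_3=0$. The maximum $149/81$ is reached on the equilateral triangle, $b_2=\frac13$ and $b_3=\frac1{27}$. This proves \eqref{bounds}.

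\end{document}
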